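\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wH}{\widetilde H}
\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}\medskip}

\begin{document}
\title{The Busiest Edges of the Complete Random-Lengths Network}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give the edges of $K_n$ independent exponential lengths, and route volume $1/n$ between every two vertices along the shortest path. Aldous and Bhamidi found, for fixed $z$, the asymptotic number of edges whose flow exceeds $z\log n$. We find it over the whole range of $z$, from the smallest positive flow to beyond the largest. Their formula stays correct precisely while $z=o((\log n/\log\log n)^2)$, and then acquires an explicit correction. At the top of the range the count is Poisson, and the maximum flow is
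\[
\tfrac14\log^2 n\,\bigl(\log n-3\log\log n+\log\tfrac{\pi}{2}-\gamma+2\Lambda_n\bigr),
\]
where $\gamma$ is Euler's constant and $\Lambda_n$ is asymptotically standard Gumbel.
\end{abstract}

{\bf MSC2020 subject classification.} 60C05, 05C80, 60G70, 90B15.

\section{Introduction}

Take a connected graph on $n$ vertices with generic positive edge-lengths $L_e$. Let $\pi(i,j)$ be the shortest path between $i$ and $j$, and $D(i,j)$ its length. If each vertex sends volume $1/n$ to each other vertex along these paths, then the flow across $e$ in either one direction is
\[
F_n(e)=\tfrac1n\,\#\bigl\{\{i,j\}: e\in\pi(i,j)\bigr\}.
\]
Up to normalization, this is the betweenness of $e$. We study
\[
H_n(z)=\#\{e: F_n(e)>z\log n\},\qquad M_n=\max_e F_n(e),
\]
where edges are counted without direction. The first quantity describes how the load is shared. The second is the least common edge-capacity that permits shortest-path routing.

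\subsection{The model and earlier work}

Our network $\GG_n$ is the complete graph with independent exponential edge-lengths of mean $n$. Several extremal problems for its metric have been solved. Janson \cite{J} showed that typical distances are about $\log n$ and the diameter is about $3\log n$. Bhamidi and van der Hofstad \cite{BH} found the limit law of the diameter, and Addario-Berry, Broutin and Lugosi \cite{ABL} found the asymptotics of the largest number of edges on a shortest path.

The basic result on flows is due to Aldous and Bhamidi \cite[Theorem 1]{AB}. For each fixed $z>0$,
\begin{equation}\label{AB}
\frac{2H_n(z)}{n}\ \to\ G(z):=\int_0^\infty\Pr(W_1W_2e^{-\ell}>z)\,d\ell\qquad\mbox{in }L^1,
\end{equation}
where $W_1,W_2$ are independent Exponential$(1)$. They also identify $G(z)$ as the Bessel function $2K_0(2\sqrt z)$, so that
\begin{equation}\label{Gasy}
G(z)\sim\log(1/z)\quad(z\to0),\qquad G(z)\sim\sqrt\pi\,z^{-1/4}e^{-2\sqrt z}\quad(z\to\infty).
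\end{equation}
It is also known that a given edge carries positive flow with probability asymptotic to $(\log n)/n$; see \cite{J,PSSZ}. Peres, Sotnikov, Sudakov and Zwick \cite{PSSZ} bound the mean number of shortest paths changed by resampling one edge of the directed model. Betweenness in weighted networks is studied in the physics literature in \cite{WHM}. These results do not describe the busiest $o(n)$ edges, and we know of no earlier determination of the order of $M_n$.

\subsection{The main result}

Let $\gamma$ be Euler's constant and put
\begin{equation}\label{mu}
\mu_n(z)=\frac n2\,G(z)\,(4e^{\gamma}z)^{-\sqrt z/\log n}.
\end{equation}

\begin{Theorem}\label{T1}
Fix $K<\infty$. Let $z=z_n$ be any sequence with
\[
\frac1{2n\log n}\le z\le K\log^2n .
\]
Then $\Ex H_n(z)\sim\mu_n(z)$. Moreover:
\\(a) if $\mu_n(z)\to\infty$, then $H_n(z)/\mu_n(z)\to1$ in $L^1$;
\\(b) if $\mu_n(z)\to\mu\in(0,\infty)$, then $H_n(z)$ converges in distribution to Poisson$(\mu)$;
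\\(c) if $\mu_n(z)\to0$, then $\Pr(M_n>z\log n)\sim\mu_n(z)$.
\end{Theorem}

\begin{Corollary}\label{Cmax}
For every real $x$,
\[
\Pr\Bigl(M_n\le\tfrac14\log^2n\,\bigl(\log n-3\log\log n+\log\tfrac\pi2-\gamma+2x\bigr)\Bigr)\to\exp(-e^{-x}).
\]
In particular $M_n/\log^3n\to1/4$ in probability.
\end{Corollary}

Positive flows are at least $1/n$, so at the lower end of the range $H_n(z)$ counts every edge that is used. For $K>1/4$ the upper end lies beyond the maximum. The last factor in (\ref{mu}) tends to $1$ if and only if $z=o((\log n/\log\log n)^2)$, so this is exactly how far the formula in (\ref{AB}) extends. Near the maximum, that formula overcounts by a factor of order $\log n$.

\subsection{A heuristic for the correction}

Let $e=\{u,v\}$ have length $\ell$. Suppose the balls on its two sides grow like $W_1e^t$ and $W_2e^t$. The idea behind (\ref{AB}) is that $F_n(e)\approx W_1W_2e^{-\ell}\log n$. We need the next term.

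A source $i$ on the side of $u$ has about $X_ie^t$ vertices within distance $D(i,u)+t$, for some number $X_i$. About $W_2e^{t-\ell}$ of them are reached through $e$, so $i$ sends a fraction $W_2e^{-\ell}/X_i$ of its traffic across $e$. The numbers $X_i$ begin at $W_1+W_2e^{-\ell}$, and from there on have density about $W_1$. Charging each path to its endpoint nearer to $e$ cuts off the resulting harmonic sum at $X_i$ of order $\sqrt n$. Adding the two sides, with some care at the cutoff, suggests
\[
F_n(e)\approx W_1W_2e^{-\ell}\Bigl(\log n-\ell-\gamma-\log(W_1+W_2e^{-\ell})-\log(W_2+W_1e^{-\ell})\Bigr).
\]
The likeliest way to have $W_1W_2e^{-\ell}\approx z\gg1$ is $W_1\approx W_2\approx\sqrt z$ and $\ell\approx0$. The bracket is then $\log n-\log(4e^\gamma z)$, which leads to (\ref{mu}).

To use this on events of probability $n^{-A}$, we need an upper bound that holds for all edges at once. The main steps are
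\begin{itemize}
\item exponential concentration for the numbers $X_i$ on the Yule tree (sections \ref{s-count} and \ref{s-func});
\item a comparison between the flow and a functional of two Yule trees (stated in section \ref{s-couple}, proved in section \ref{s-comp});
\item a proof that very busy edges do not cluster (section \ref{s-dep}).
\end{itemize}
The Yule approximation and the urn description of the traffic from one source come from \cite{AB}. We use (\ref{AB}) itself when $z$ is bounded away from $0$ and $\infty$.

\section{Proofs}

\subsection{Preliminaries}\label{s-pre}

Throughout, $\la=\log n$ and $n$ is large. Constants $C$ may change from line to line and may depend on $K$. An assertion holds \emph{with overwhelming probability} (w.o.p.) if, for every $A$, its constants can be chosen so that it fails with probability $O(n^{-A})$. We write $\|\cdot\|_p$ for the $L^p$ norm, $p\ge1$.

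\paragraph{Percolation.}
Let water spread at unit speed from one or more source vertices of $\GG_n$. We use the following standard consequences of the memoryless property \cite{J,AB}. When $k$ vertices are wet, the next is wetted after an exponential time of rate $k(n-k)/n$, through a uniformly chosen wet parent. These times and choices are independent. Suppose the process is observed up to a stopping time $t$, and write $T_x$ for the wetting times. Then the edges $xy$ through which no vertex has yet been wetted are conditionally independent, with lengths
\begin{equation}\label{memory}
|T_x\wedge t-T_y\wedge t|+\mbox{Exponential(mean $n$)}.
\end{equation}

\paragraph{The Yule tree.}
A root is born at time $0$, and each individual has children at rate $1$. Write $\tau_i$ for the birth time of $i$. The edge from a parent to a child has length equal to the difference of their birth times. The population $N(t)$ is Geometric$(e^{-t})$, and $e^{-t}N(t)\to W$, an Exponential$(1)$ variable. Set $N(t)=0$ for $t<0$. The subtree of $i$ is again a Yule tree; its population at age $t$ is $N^{(i)}(t)$ and its limit is $W^{(i)}$. The limiting share of the population in this subtree is $q_i=e^{-\tau_i}W^{(i)}/W$.

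Kendall's theorem \cite{K} says that the numbers $\Gamma_i=W(e^{\tau_i}-1)$, for non-root $i$, form a rate $1$ Poisson process independent of $W$. The genealogy, listed in order of birth, is a uniform recursive tree independent of both. Hence
\begin{equation}\label{J}
J=\sup_{i\ne{\rm root}}\frac{q_i(3+\Gamma_i)}{\log(3+\Gamma_i)}\quad\mbox{and}\quad q^*=\sup_{i\ne{\rm root}}q_i\quad\mbox{are jointly independent of }W.
\end{equation}
The share of the $k$th individual is Beta$(1,k-1)$, so by Borel--Cantelli it is eventually below $3k^{-1}\log k$. Thus $J<\infty$ a.s. Also $q^*\le\max(q,1-q)<1$ a.s., where $q$ is the share of the first child.

We also use the multivariate Mecke formula \cite{LP} in the following form. The root-preserving embeddings of a fixed finite rooted tree into the Yule tree have Lebesgue intensity in their edge-lengths. Given an embedding, the remainder consists of independent Yule trees, one attached at each embedded vertex. For paths, this is the familiar spine construction of \cite{LPP,AB}.

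\subsection{A counting function on the Yule tree}\label{s-count}

Let $i_0,i_1,\dots,i_d=i$ be the path from the root to $i$. Let $i(t)$ be its first vertex born after time $t$. Define
\begin{equation}\label{Y}
Y_i=\sum_{j=1}^d\bigl(e^{2\tau_{i_j}}-e^{2\tau_{i_{j-1}}}\bigr)Wq_{i_j}=\int_0^{\tau_i}2e^{2t}\,Wq_{i(t)}\,dt .
\end{equation}
This increases along each line of descent. Summation by parts, with $q_{i_{d+1}}=0$, gives
\begin{equation}\label{parts}
W+Y_i=\sum_{j=0}^de^{2\tau_{i_j}}\,W(q_{i_j}-q_{i_{j+1}}).
\end{equation}
For $y\ge0$ and real $t$, put
\[
Z(y,t)=\#\{i:Y_i\le y,\ \tau_i\le t\},\qquad h(y,t)=e^t\bigl(1-\exp(-ye^{-t})\bigr).
\]
Set both to $0$ for $y<0$, and write $Z(y)=Z(y,\infty)$. Note that $h(y,t)=\Ex\min(y,\xi e^t)$ for $y\ge0$, where $\xi$ is Exponential$(1)$. In particular $h$ is $1$-Lipschitz in $y$. For $\alpha\ge1$, let $E_\alpha=\{J\le\alpha^{1/8},\ W\le3\alpha\}$.

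\begin{Lemma}\label{LZ}
The following hold uniformly in $y\ge0$, real $t$, $p\ge1$ and $\alpha\ge1$.
\\(a) $\|Z(y)\|_p\le Cp(1+y)$.
\\(b) $\Ex Z(y,t)=h(y,t)+O(\sqrt{1+y})$.
\\(c) There is a random function $\eps_\alpha\ge0$, with $\|\eps_\alpha(y,t)\|_p\le Cp(\alpha+y)^{3/4}$, such that $Z\le Wh+\eps_\alpha$ always and $Z\ge Wh-\eps_\alpha$ on $E_\alpha$.
\end{Lemma}

\proof
\emph{Decomposition at time $s\ge0$.} Each of the $N(s)$ individuals present at time $s$ founds an independent Yule tree through its later children. Let $Z_k$ be the counting function of the $k$th such tree, and set
\[
U_s(y,t)=\sum_{k\le N(s)}Z_k(ye^{-s},t-s).
\]
Let $Y_i'$ be the value of (\ref{Y}) computed in the new tree containing $i$. Splitting the integral at $s$ gives $Y_i=\Delta_i+e^sY_i'$, where
\[
0\le\Delta_i=\int_0^{s\wedge\tau_i}2e^{2t}Wq_{i(t)}\,dt\le2e^sJ\int_0^{We^s}\frac{\log(3+x)}{3+x}\,dx\le Je^s\log^2(3+We^s)=:\Delta .
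\]
Here we substituted $x=W(e^t-1)\le\Gamma_{i(t)}$ and used that the last integrand decreases. Therefore
\begin{equation}\label{sandwich}
U_s(y-\Delta,t)\le Z(y,t)\le U_s(y,t)+N(s).
\end{equation}

Suppose $\zeta_k$ is a fixed function of the $k$th new tree, with $\|\zeta_k\|_p\le bp$ for all $p$. By Bernstein's inequality, a centred sum of $N$ such terms has $L^p$ norm at most $Cb(\sqrt{Np}+p)$. Also $\|N(s)\|_p\le Cpe^s$. Apply these bounds to the $\zeta_k$, and to the martingale limits of the new trees, whose sum is $We^s$. We obtain
\begin{equation}\label{randsum}
\Bigl\|\sum_{k\le N(s)}\zeta_k-We^s\,\Ex\zeta_1\Bigr\|_p\le Cbp\,e^{s/2}.
\end{equation}

(a) If the edge from $i$ to its parent has length $l$, then the last term of the sum in (\ref{Y}) gives $Y_i\ge2W^{(i)}\sinh l$. Choose $y_0>0$ so small that
\[
\int_0^\infty\min\Bigl(1,\frac{y_0}{2\sinh l}\Bigr)\,dl\le e^{-2}.
\]
If $Z(y_0)>k$, then some subtree containing the root has $k$ non-root vertices, each satisfying $2W^{(i)}\sinh l\le y_0$. In the Mecke formula, $W^{(i)}$ is at least the limit of the independent tree attached at $i$. So Cayley's formula gives
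\[
\Pr(Z(y_0)>k)\le\frac{(k+1)^{k-1}}{k!}\,e^{-2k}\le e^{-k}.
\]
This proves (a) for $y\le y_0$. For larger $y$, use (\ref{sandwich}) and (\ref{randsum}) with $e^s=y/y_0$ and $t=\infty$.

(b) Non-root individuals born at time $u$ have intensity $e^u\,du$. Given such an individual $i$, its intermediate ancestors are born at the points of a rate $1$ Poisson process on $(0,u)$. By (\ref{parts}), $e^{-u}(W+Y_i)=\sum_j e^{-(u-\tau_{i_j})}\xi_j$ with independent Exponential$(1)$ variables $\xi_j$. The Laplace transform of this sum at $\theta$ is
\[
\frac{1}{(1+\theta)(1+\theta e^{-u})}\exp\Bigl(-\int_0^u\frac{\theta e^{-x}}{1+\theta e^{-x}}\,dx\Bigr)=\frac1{(1+\theta)^2}.
\]
So the sum has the law of a variable $\widetilde W$ with density $xe^{-x}$. Put $Z'(y,t)=\#\{i:W+Y_i\le y,\ \tau_i\le t\}$. Then
\[
\Ex Z'(y,t)=\int_{-\infty}^te^u\,\Pr(e^u\widetilde W\le y)\,du+O(1)=\Ex\min(e^t,y/\widetilde W)+O(1)=h(y,t)+O(1).
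\]
With $c=\sqrt{1+y}$ we have
\[
Z'(y,t)\le Z(y,t)\le Z'(y+c,t)+Z(y)1\{W>c\}.
\]
The last term has bounded mean, by (a) and Cauchy--Schwarz. This proves (b).

(c) Take $e^s=\sqrt{1+y}$. Combine (a), (b), (\ref{randsum}) and the identity $e^sh(ye^{-s},t-s)=h(y,t)$ to get
\[
\|U_s(y',t)-Wh(y',t)\|_p\le Cp(1+y)^{3/4}\qquad\mbox{for all }y'\le y.
\]
On $E_\alpha$ we have $\Delta\le d:=C(\alpha+y)^{3/4}$. By (\ref{sandwich}) we may therefore take
\[
\eps_\alpha(y,t)=|U_s-Wh|(y,t)+|U_s-Wh|(y-d,t)+N(s)+Wd. \qed
\]

\subsection{The flow functional}\label{s-func}

For $x,\nu>0$ and real $t$, define
\[
f_\nu(x,t)=\frac1{x(1+xe^t/\nu)}=\frac1x-\frac1{x+\nu e^{-t}},\qquad
\kappa(x,t)=\frac{2\nu e^{-t}}{(x+\nu e^{-t})^3}.
\]
Then $f_\nu(x,t)=\int_x^\infty\!\int_t^\infty\kappa$. The kernel $\kappa$ decreases in $x$, and $\int_{-\infty}^\infty\kappa(x,t)\,dt=x^{-2}$. We will bound the flow above and below using
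\begin{align*}
\Phi(a,\nu)&=\sum_if_\nu(a+Y_i,\tau_i),\\
\Phi^-(a,\nu)&=\sum_{i:\,\tau_i\le0.6\la}f_\nu\bigl(a+\max(Y_i,n^{-0.01}e^{\tau_i}),\tau_i\bigr).
\end{align*}

\begin{Proposition}\label{Ptree}
Let $1\le\alpha\le\la^2$ and $\sqrt n\le\nu\le n$. Put $I(a,\nu)=\frac12(\log\nu-\gamma)-\log a$. There is a random variable $R_\alpha\ge0$, with $\|R_\alpha\|_p\le Cp\alpha^{-1/4}$ for all $p$, such that for all $a\in[\alpha,\la^3]$,
\[
\Phi(a,\nu)\le WI(a,\nu)+R_\alpha,\qquad\mbox{and on }E_\alpha,\quad\Phi^-(a,\nu)\ge WI(a,\nu)-R_\alpha .
\]
\end{Proposition}

\proof
Double integrals below run over $y>0$ and all real $t$. With $t_y=\min(0.6\la,\log y+0.01\la)$, Fubini's theorem gives
\[
\Phi=\iint Z(y,t)\,\kappa(a+y,t),\qquad\Phi^-=\iint Z(y,t\wedge t_y)\,\kappa(a+y,t).
\]
By Lemma \ref{LZ}(c), replacing $Z$ by $Wh$ costs, in the required direction, at most
\[
R'=\iint\bigl[\eps_\alpha(y,t)+\eps_\alpha(y,t\wedge t_y)\bigr]\kappa(\alpha+y,t).
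\]
Minkowski's inequality gives $\|R'\|_p\le Cp\int_0^\infty(\alpha+y)^{-5/4}dy\le Cp\alpha^{-1/4}$.

Next, $h(y,t)=\int_0^y\Pr(\log(x/\xi)\le t)\,dx$. Hence
\begin{align*}
\iint h(y,t)\kappa(a+y,t)&=\Ex\int_0^\infty\Bigl(\frac1{a+y}-\frac y{y^2+ay+\nu\xi}\Bigr)dy\\
&=\Ex\Bigl[\log\frac{\sqrt{\nu\xi}}a+\frac a2\int_0^\infty\frac{dy}{y^2+ay+\nu\xi}\Bigr]=I(a,\nu)+O(a/\sqrt\nu),
\end{align*}
because $\Ex\log\xi=-\gamma$ and $\Ex\xi^{-1/2}<\infty$.

Finally, consider $h(y,t)-h(y,t\wedge t_y)$. For $y\le n^{0.59}$ it is at most $y^2e^{-t_y}=yn^{-0.01}$. For larger $y$ it is at most $y1\{t>0.6\la\}$, and $\int_{0.6\la}^\infty\kappa(a+y,t)\,dt\le2n^{0.4}y^{-3}$. So its integral against $\kappa(a+y,t)$ is $O(\la n^{-0.01})$. Take $R_\alpha=R'+W\alpha^{-1/4}$. \qed

\subsection{The network around an edge}\label{s-couple}

Fix $e=\{u,v\}$ and write $\ell=L_e$. Call a vertex \emph{red} if it is nearer to $u$ than to $v$, and \emph{blue} otherwise. Let $T_i=\min(D(u,i),D(v,i))$.

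By section \ref{s-pre}, we can build $\GG_n$ from $\ell$ and two independent Yule trees, a red one rooted at $u$ and a blue one rooted at $v$. Quantities such as $W$, $J$ and $\Phi$ carry subscript $1$ for the red tree and $2$ for the blue. List the individuals of both trees together in order of birth. Keep the first $n$, with their parents, and set
\[
T_1=T_2=0,\qquad T_{k+1}-T_k=\frac n{n-k}(\tau_{k+1}-\tau_k).
\]
Assign the vertex labels other than $u,v$ uniformly at random. Give each parent--child edge $xy$ length $|T_x-T_y|$. These edges and $e$ form a spanning tree, and we call them \emph{tree edges}. Let $\TT$ be the $\sigma$-field generated by $\ell$, the labels and the two infinite Yule trees. Given $\TT$, the non-tree edges $xy$ have independent lengths $|T_x-T_y|+\mbox{Exponential(mean $n$)}$.

Let $\Omega\in\TT$ be the event that
\begin{itemize}
\item[(i)] each of the first $n$ individuals $i$ has at most $\la^2$ ancestors, has $W^{(i)}\le\la^2$, and satisfies $|N^{(i)}(t)-W^{(i)}e^t|\le4\la^2e^{t/2}$ for all real $t\le\la$;
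\item[(ii)] in each Yule tree, $Z(y)\le C\la(1+y)$ for $0\le y\le n$.
\end{itemize}
Then $\Omega$ holds w.o.p. Indeed, the sum of $2^{\rm depth}$ over the first $n$ individuals has mean at most $n^2$. The estimate for $N^{(i)}$ follows from Kendall's theorem, since w.o.p.\ a rate $1$ Poisson process satisfies $|\Pi(x)-x|\le\la(\sqrt x+\la)$ for all $x\le n^2$. For (ii), apply Lemma \ref{LZ}(a) at dyadic $y$, with $p$ a large multiple of $\la$.

On $\Omega$, at most $n^{0.81}$ individuals are born by time $0.8\la$. So
\begin{equation}\label{Ttau}
0\le T_i-\tau_i\le n^{-0.1}\qquad\mbox{whenever }\tau_i\le0.8\la .
\end{equation}

Put
\[
\nu=ne^{-\ell},\qquad b_k=W_ke^{-\ell},\qquad a_1=1+W_1+b_2,\qquad a_2=1+W_2+b_1,
\]
\[
\widehat F=b_2\Phi_1(a_1,\nu)+b_1\Phi_2(a_2,\nu),\qquad
\widehat F^-=b_2\Phi_1^-(a_1,\nu)+b_1\Phi_2^-(a_2,\nu).
\]
The following estimate is proved in section \ref{s-comp}.

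\begin{Proposition}\label{Pcomp}
(a) W.o.p., if $\ell\le\sqrt\la$ then $F_n(e)\le\widehat F+C\la$.
\\(b) On $\Omega\cap\{\ell\le\sqrt\la\}$ we have $\Pr(F_n(e)<\widehat F^--e^{-\ell}\mid\TT)\le n^{-0.05}$.
\end{Proposition}

\subsection{Large flows}\label{s-large}

In this section and the next, $z\to\infty$ with $z\le K\la^2$. Write
\[
w=\sqrt z,\qquad\la^*=\la-\gamma-\log(4z),\qquad\zeta=z\la/\la^*,\qquad\Xi=W_1W_2e^{-\ell}.
\]
Then $2\sqrt\zeta=2w+w(\gamma+\log4z)/\la+o(1)$. By (\ref{Gasy}),
\begin{equation}\label{zeta}
\tfrac n2G(\zeta)\sim\mu_n(z),\qquad G(\zeta)=\exp(-2w+O(\log w)).
\end{equation}
Call an event \emph{negligible} if its probability is $o(G(\zeta)/n)$. We fix the exponent $A$ so large that failures of w.o.p.\ assertions are negligible.

Let $\BB=\{|W_1-w|\le w^{4/5},\ |W_2-w|\le w^{4/5},\ \ell\le w^{-1/3}\}$. For every constant $C$ and every sequence $\eps_n\to0$,
\begin{equation}\label{negl}
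\{|\Xi-\zeta|\le\eps_nw\}\quad\mbox{and}\quad\{\Xi\ge w^2-Cw\}\setminus\BB\quad\mbox{are negligible.}
\end{equation}
To check this, bound the density of $\ell$ by $1/n$. The first claim follows because $G(\zeta\pm\eps_nw)\sim G(\zeta)$. For the second, put $S=W_1+W_2$. Then
\[
\int_0^\infty\Pr(W_1W_2e^{-l}\ge1,\ S>2w+\sqrt w)\,dl\le\Ex[2\log S;\,S>2w+\sqrt w]\le Cw^2e^{-2w-\sqrt w},
\]
which is $o(G(\zeta))$. If instead $S\le2w+\sqrt w$ and $\Xi\ge w^2-Cw$, then $S=2w+O(\sqrt w)$, $(W_1-W_2)^2=O(w^{3/2})$ and $\ell=O(w^{-1/2})$, so $\BB$ holds. The same calculation shows that lengths above $1$ contribute $o(G(\zeta))$ to the integral defining $G(\zeta)$. Hence
\begin{equation}\label{PXi}
\Pr(\Xi>\zeta)\sim G(\zeta)/n .
\end{equation}

\begin{Proposition}\label{Plarge}
The symmetric difference of $\{F_n(e)>z\la\}$ and $\{\Xi>\zeta\}$ is negligible.
\end{Proposition}

\proof
We apply Proposition \ref{Ptree} to both trees, conditionally on $\ell\le\sqrt\la$. By Markov's inequality, $R_\alpha\le Cp\alpha^{-1/4}$ except with probability $e^{-p}$.

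\emph{Long edges.} Suppose $\sqrt\la-1\le\ell\le\sqrt\la$. Taking $\alpha=1$ and $p=\la^2$ shows that w.o.p.\ $\widehat F\le\la^Ce^{-\ell}\le1$. By Proposition \ref{Pcomp}(a), w.o.p.\ $F_n(e)\le C\la<z\la$. This range of $\ell$ has probability about $1/n$, and $F_n(e)$ is non-increasing in $\ell$ when the other lengths are fixed. So $\{F_n(e)>z\la,\ \ell>\sqrt\la\}$ is negligible.

\emph{Upper bound.} For $\ell\le\sqrt\la$, take $p=10(w+\ell)$. Except with conditional probability $6e^{-p}$, both trees satisfy
\[
W\le p,\qquad R_1\le Cp,\qquad R_w\le Cpw^{-1/4}.
\]
Integrated over $\ell$, the exceptional event is negligible. Note that $p^2e^{-\ell}\le Cw^2$. So outside a negligible event, for each $\alpha\in\{1,w\}$ with $\alpha\le\min(a_1,a_2)$,
\begin{equation}\label{up}
F_n(e)\le\Xi\bigl(\la-\ell-\gamma-\log(a_1a_2)\bigr)+Cw^2\alpha^{-1/4}+C\la .
\end{equation}
Suppose $F_n(e)>z\la$. Since $w=O(\la)$, the case $\alpha=1$ gives $\Xi\ge w^2-Cw$. By (\ref{negl}) we may therefore assume $\BB$. On $\BB$ we have $a_1,a_2=(2+o(1))w$, so the case $\alpha=w$ gives
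\[
\zeta\la^*=z\la<F_n(e)\le\Xi\la^*+o(w^2)+C\la=\Xi\la^*+o(w\la).
\]
Thus $\Xi>\zeta-o(w)$. By (\ref{negl}), $\Xi>\zeta$ outside a negligible event.

\emph{Lower bound.} On $\{\Xi>\zeta\}$ we may again assume $\BB$, $\Omega$ and the bounds on $R_w$. By (\ref{J}), the event $\max(J_1,J_2)>w^{1/8}$ is independent of $\Xi$ and has probability $o(1)$. Since $\Xi$ is $\TT$-measurable, the exceptional event of Proposition \ref{Pcomp}(b) also has conditional probability $o(1)$. So, off a negligible part of $\{\Xi>\zeta\}$,
\[
F_n(e)\ge\widehat F^--1\ge\Xi\la^*-o(w\la).
\]
By (\ref{negl}), this exceeds $z\la$ off a further negligible part. \qed

\subsection{Dependence between busy edges}\label{s-dep}

We now replace $\{\Xi>\zeta\}$ by an event determined near $e$ in $\GG_n$. Let $\rho=\sqrt\la$, and let $B_e$ be the set of vertices within distance $\rho$ of an end of $e$. Let $e^\rho P_1$ and $e^\rho P_2$ be the numbers of red and blue vertices in $B_e$. Define
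\[
A_e=\{L_e\le1,\ \ P_1P_2e^{-L_e}>\zeta,\ \ |P_k-w|\le2w^{4/5}\mbox{ for }k=1,2\}.
\]
On $\Omega$ we have $|P_k-W_k|\le1/\la$. So by (\ref{negl}), $A_e$ differs negligibly from $\{\Xi>\zeta\}$. Let $\wH=\sum_e1_{A_e}$ and $\tilde\mu=\Ex\wH$. By (\ref{zeta}), (\ref{PXi}) and Proposition \ref{Plarge},
\begin{equation}\label{proxy}
\tilde\mu\sim\mu_n(z),\qquad\Ex|H_n(z)-\wH|=o(\tilde\mu).
\end{equation}
We study $\wH$ by a size-bias coupling, a standard device in Poisson approximation \cite{BHJ}.

\begin{Lemma}\label{Lbias}
One can couple $\wH$ with a variable $\wH^*$, distributed as $\wH$ given $A_e$, so that $(\wH^*-\wH-1)/(1+\tilde\mu)\to0$ in probability.
\end{Lemma}

\proof
The \emph{record} of an edge $g$ consists of $L_g$ and the history, up to time $\rho$, of the percolation from its two ends. It determines $A_g$ and $B_g$. On $A_g$ we have $|B_g|\le M:=3we^\rho=n^{o(1)}$.

Sample a record of $e$ conditioned on $A_e$, independently of $\GG_n$, and let $B$ be its vertex set. Insert its recorded edge-lengths into $\GG_n$, and increase every other length by the shift in (\ref{memory}). The resulting network $\GG_n^*$ is distributed as $\GG_n$ given $A_e$. Let $\wH^*$ be its count. In either network, call an edge $g$ for which $A_g$ holds \emph{far} if $B_g\cap B=\emptyset$, and \emph{near} otherwise.

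\emph{Far edges.} Fix a possible record whose vertex set $B'$ is disjoint from $B$ and has size at most $M$. The only altered edges that concern it are those between $B$ and $B'$. These were lengthened, and the record only requires each of them to exceed a bound which is at most $\rho$. So the record persists from $\GG_n$ to $\GG_n^*$, and its probability density grows by a factor at most $\exp(\rho M^2/n)=1+o(1)$. Hence the number of far edges can only increase, and its mean increases by $o(\tilde\mu)$.

\emph{Near edges.} By symmetry, the mean number of near edges in $\GG_n$ is at most $\tilde\mu M^2/n$. It remains to count the near edges other than $e$, conditionally on $A_e$. Use the construction of section \ref{s-couple}, in which $A_e\in\TT$. We may assume $\Omega$. Both ends of a near edge have $T\le2\rho+1$, and only $n^{o(1)}$ vertices have $T\le4\rho$. This settles the case $\tilde\mu\ge n^{0.1}$.

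Otherwise $w\ge0.4\la$, by (\ref{zeta}). With conditional probability $1-o(1)$, no non-tree edge of length at most $\la$ joins two vertices with $T\le4\rho$. A near edge $g\ne e$ then joins some vertex $j$ to its parent; say $j$ is red. Moreover, the vertices of $B_g$ on the side of $j$ lie in the subtree of $j$, and number at most $N^{(j)}(\rho)$. So $A_g$ forces $W^{(j)}\ge(1-o(1))w$. On the other hand,
\[
W^{(j)}=(W_1+\Gamma_j)q_j\le W_1q_1^*+J_1\log(3+W_1e^{4\rho})\le w\bigl(q_1^*+o(1)+CJ_1\la^{-1/2}\bigr).
\]
Conditioning on $A_e$ differs by $o(1)$ in total variation from conditioning on $\{\Xi>\zeta\}$. By (\ref{J}), the latter leaves the law of $(J_1,q_1^*)$ unchanged. Since $q_1^*<1$ and $J_1<\infty$ a.s., the probability that such a $g$ exists tends to $0$. \qed

\subsection{Small flows}\label{s-small}

\begin{Proposition}\label{Psmall}
Let $z\to0$ with $z\ge1/(2n\la)$, and put $L=\log(1/z)$. Then $2H_n(z)/(nL)\to1$ in $L^1$.
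\end{Proposition}

\proof
For fixed $c>0$, the number of edges of length at most $cL$ is binomial, with mean asymptotic to $cnL/2$. So it suffices to prove, for fixed $\eps\in(0,1)$, that
\begin{equation}\label{smallU}
\Ex\,\#\{e:L_e>(1+\eps)L,\ F_n(e)>z\la\}=O(n),
\end{equation}
\begin{equation}\label{smallL}
\Pr(F_n(e)\le z\la\mid L_e=\ell)\to0\quad\mbox{uniformly over }\ell\le(1-\eps)L.
\end{equation}

Let $\theta=1/(1+\eps)$, and let $S(k)$ be the $k$th wetting time from a single source. For $j<k$,
\[
\Ex e^{\theta(S(k)-S(j))}=\prod_{i=j}^{k-1}\Bigl(1-\frac\theta i-\frac\theta{n-i}\Bigr)^{-1}\le C_\eps\Bigl(\frac kj\cdot\frac n{n-k+1}\Bigr)^\theta .
\]
The $k$th vertex has a uniform parent. Independently of that parent and of the times, its subtree has mean size $n/k$. Therefore
\[
\Ex\sum_eF_n(e)e^{\theta L_e}=\frac n2\sum_{k=2}^n\frac1{k(k-1)}\sum_{j<k}\Ex e^{\theta(S(k)-S(j))}\le C_\eps n\la .
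\]
Each edge counted in (\ref{smallU}) contributes at least $\la$ to the sum on the left. This proves (\ref{smallU}).

For (\ref{smallL}), first let $\ell\le\sqrt\la$, and take $\alpha=\log\la$. With probability $1-o(1)$ we have $a_1\le\alpha$, and the red tree satisfies $E_\alpha$ and $R_\alpha\le1$. Since $\Phi^-$ decreases in $a$, Propositions \ref{Ptree} and \ref{Pcomp}(b) give
\[
F_n(e)\ge e^{-\ell}\bigl(W_1W_2\la/3-W_2-1\bigr)
\]
with probability $1-o(1)$. This suffices, because $e^{-\ell}/z\ge z^{-\eps}\to\infty$.

Now let $\sqrt\la<\ell\le(1-\eps)L$, and percolate from $u$ alone. Before time $\ell$, the number of wet vertices is dominated by a Yule population. The chance that $v$ is among them is at most $e^\ell/(n-1)=o(1)$. So with probability $1-o(1)$, $v$ is wetted through $e$, and is the $k$th wet vertex for some $k\le\la e^\ell$. Its final subtree has size at most $nF_n(e)$. By the P\'olya urn formula, that size equals $s$ with probability
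\[
\binom{n-s-1}{k-2}\Big/\binom{n-1}{k-1}\le\frac kn .
\]
Hence the probability in (\ref{smallL}) is at most $o(1)+z\la^2e^\ell\le o(1)+\la^2e^{-\eps\sqrt\la}$. \qed

\subsection{Completing the proof of Theorem \ref{T1}}

By passing to subsequences, we may assume that $z$ has a limit in $[0,\infty]$. If the limit is $0$, use Proposition \ref{Psmall} and (\ref{Gasy}). If it is positive and finite, use (\ref{AB}), the monotonicity of $H_n$ and the continuity of $G$. In both cases $\mu_n(z)\sim nG(z)/2\to\infty$.

Let $z\to\infty$. Then (\ref{proxy}) gives the mean, and reduces (a)--(c) to statements about $\wH$. By symmetry between edges, for bounded $g$,
\begin{equation}\label{sb}
\Ex[\wH g(\wH)]=\tilde\mu\,\Ex g(\wH^*).
\end{equation}

Suppose $\tilde\mu\to\infty$, and put $\xi_n=\wH/\tilde\mu$. By (\ref{sb}) and Lemma \ref{Lbias}, $\Ex[(\xi_n-1)g(\xi_n)]\to0$ for every continuous compactly supported $g$ on $[0,\infty)$. The sequence $(\xi_n)$ is tight, so it converges to $1$ in probability. Since $\xi_n\ge0$ and $\Ex\xi_n=1$, it converges in $L^1$. This is (a).

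Suppose $\tilde\mu$ is bounded. Then (\ref{sb}) and Lemma \ref{Lbias} give
\[
k\,\Pr(\wH=k)=\tilde\mu\,\bigl(\Pr(\wH=k-1)+o(1)\bigr),\qquad k\ge1.
\]
With tightness, this identifies the Poisson limit in (b). If $\tilde\mu\to0$, it gives $\Pr(\wH=1)\sim\tilde\mu$, while $\Pr(\wH\ge1)\le\tilde\mu$. This is (c). \qed

\noindent{\bf Proof of Corollary \ref{Cmax}.}
Write the threshold as $z\la$. Then
\[
2\sqrt z=\la-\tfrac32\log\la+\tfrac12\log\tfrac\pi2-\tfrac\gamma2+x+o(1).
\]
By (\ref{Gasy}) and (\ref{mu}),
\[
\mu_n(z)\sim\frac n2\sqrt{\frac{2\pi}\la}\;e^{-2\sqrt z}\,(e^\gamma\la^2)^{-1/2}\to e^{-x}.
\]
Apply Theorem \ref{T1}(b) to the event $\{H_n(z)=0\}$. \qed

\section{The comparison estimate}\label{s-comp}

It remains to prove Proposition \ref{Pcomp}. The ingredients are as follows.
\begin{itemize}
\item The traffic from each source is determined, with small error, by the early part of its percolation (section \ref{s-one}).
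\item Sources whose percolation starts very slowly send little traffic through any one vertex (section \ref{s-remote}).
\item For the other relevant sources, the early percolation can be read from the Yule trees. Non-tree edges can only lower the resulting estimate of the traffic across $e$, and they rarely affect it (sections \ref{s-balls} and \ref{s-end}).
\end{itemize}
We fix
\[
\delta=\la^{-9},\qquad m=\lceil\la^{20}\rceil,\qquad r=0.1\la,\qquad\eta=n^{-0.04}.
\]

\subsection{Percolation from one source}\label{s-one}

Let $N_i(t)=\#\{j:D(i,j)\le t\}$, and let $S_i(k)$ be the first time this count reaches $k$. Put $V_i=me^{-S_i(m)}$, and call $i$ \emph{remote} if $V_i<n^{-0.02}$. Define
\[
N_{iv}(t)=\#\{j:D(i,j)\le t,\ v\in\pi(i,j)\},\qquad\beta_{iv}=N_{iv}(\infty)/n .
\]

\begin{Lemma}\label{Lone}
W.o.p.\ the following hold for all vertices $i,j,v$.
\\(a) If $x=V_ie^t\ge m$, then $N_i(t)=(1+O(\delta))\,nx/(n+x)$. Otherwise $N_i(t)<m$.
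\\(b) $N_{iv}(t)=(1+O(\delta))\,\beta_{iv}N_i(t)+O(m)$ for all $t\ge D(i,v)$.
\\(c) If neither $i$ nor $j$ is remote, then $D(i,j)\le1.1\la$.
\end{Lemma}

\proof
(a) The increments $S_i(k+1)-S_i(k)$ are independent exponentials with means $1/k+1/(n-k)$. For $m\le k\le n-m$, these means are at most $2/m$ and their squares sum to $O(1/m)$. Since $\delta^2m\ge\la^2$, Bernstein's inequality gives w.o.p.
\begin{equation}\label{Sik}
S_i(k)=\log\frac{kn}{(n-k)V_i}+O(\delta),\qquad m\le k\le n-m .
\end{equation}
Invert this, and use monotonicity after time $S_i(n-m)$.

(b) The case $v=i$ is trivial. Otherwise let $v$ be the $k_0$th wet vertex, and continue the recursive tree indefinitely. The subtree of $v$ grows as a P\'olya urn, whose limit $\theta$ is Beta$(1,k_0-1)$. So $k_0\theta\le\la^2$ w.o.p. Given $\theta$, the size of the subtree when $k$ vertices are wet is $1+{\rm Binomial}(k-k_0,\theta)$. By Bernstein's inequality, w.o.p.\ this is $(1+O(\delta))\theta k+O(\la^2/\delta)$ for all $k_0\le k\le n$. Use the case $k=n$ to replace $\theta$ by $\beta_{iv}$.

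(c) Grow the balls about $i$ and $j$ to $k=\lceil n^{0.51}\rceil$ vertices each. If they are disjoint, then the $k^2$ edges between them exceed their known lower bounds by independent exponentials of mean $n$. So in either case w.o.p.\ $D(i,j)\le S_i(k)+S_j(k)+1$. Now use (\ref{Sik}). \qed

\subsection{Remote vertices}\label{s-remote}

Vertices with slow initial growth are responsible for the diameter of $\GG_n$ \cite{J,BH}. We show that they matter little for the largest flows.

\begin{Lemma}\label{Lremote}
W.o.p., every vertex $u$ satisfies $\sum_{i\ {\rm remote}}\beta_{iu}\le C\la$.
\end{Lemma}

\proof
\emph{Step 1: a product bound.} Let $U$ be a set of at most $n^{0.999}$ vertices. Let $i_1,\dots,i_k$ be distinct vertices outside $U$, with $k\le\sqrt n$. Condition on the lengths of all edges that meet $U$ or join two of the $i_j$. We claim that for $x_1,\dots,x_k\in(0,1]$,
\begin{equation}\label{product}
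\Pr(V_{i_j}\le x_j\mbox{ for all }j)\le\prod_j2x_j^{0.9}.
\end{equation}
Percolate from each $i_j$ in turn until $m$ vertices are wet, having first deleted $U$, the other sources, and all vertices found in earlier runs. Each run uses only unexamined edges, and the $j$th run lasts at least $S_{i_j}(m)$. Its jump rates are at least $\theta=1-2n^{-0.001}$ times those of a Yule process. Given the past, it therefore lasts at least $t$ with probability at most $\Pr(N(\theta t)<m)\le me^{-\theta t}$. Taking $t=\log(m/x_j)$ proves (\ref{product}).

In particular, for fixed $d$, the mean number of $d$-sets of remote vertices is at most $(2n^{0.982})^d$. Since $d$ is arbitrary, w.o.p.\ there are at most $n^{0.99}$ remote vertices.

\emph{Step 2: counting at one scale.} Fix $u$ and put $\chi_i=V_ie^{D(u,i)}$. Because $|S_i(m)-S_j(m)|\le D(i,j)$, the quantity $\chi$ is non-decreasing along shortest paths from $u$. For an integer $0\le s\le0.995\la$, let $Q_s$ count the remote $i$ with
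\[
D(u,i)>s\quad\mbox{and}\quad\chi_i\le e^s/100 .
\]
We show that w.o.p.
\begin{equation}\label{Qs}
Q_s\le C+e^sn^{-0.004}.
\end{equation}

Condition on the percolation from $u$ up to time $s$, and let $U$ be the wet set. By Yule domination we may assume $|U|\le\la^2e^s$. The edges outside $U$ are unexamined. The residual times at which water arrives directly from $U$ at the other vertices are independent exponentials of rate $|U|/n$.

Fix $d$, and mark $d$ of the vertices counted by $Q_s$. Outside $U$, their shortest paths from $u$ form a rooted forest with at most $d$ components. A marked vertex $i$ has $S_i(m)>D(u,i)-s$, so the forest has $k\le dm$ vertices. For a root $j$ of the forest, let $l_j$ be its residual arrival time. For any other vertex $j$, let $l_j$ be the length of the edge to its parent. Then $l_j\le D(u,j)-s$, and monotonicity of $\chi$ gives
\[
V_j\le e^{-l_j}/100\qquad\mbox{for every vertex $j$ of the forest.}
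\]

We take a union bound over forests. There are $\binom nk(k+1)^{k-1}\le(en)^k$ rooted forests with $k$ vertices, and at most $2^k$ ways to mark each. The joint density of the $l_j$ is at most $|U|^dn^{-k}$. Apply (\ref{product}) and integrate over the $l_j$. An unmarked vertex contributes
\[
\int_0^\infty2(e^{-l}/100)^{0.9}\,dl\le\tfrac1{10}.
\]
A marked vertex is also remote, so it contributes at most
\[
\int_0^\infty2\min(n^{-0.02},e^{-l})^{0.9}\,dl\le\tfrac1{10}n^{-0.01}.
\]
Hence, conditionally,
\[
\Ex\binom{Q_s}d\le(|U|n^{-0.01})^d\sum_{k\ge0}(e/5)^k\le3(|U|n^{-0.01})^d .
\]
By Markov's inequality, $Q_s\le2d+|U|n^{-0.005}$ except with probability $O(n^{-0.005d})$. This proves (\ref{Qs}).

\emph{Step 3: summing over scales.} Lemma \ref{Lone}(a,b) at time $D(i,u)$ gives $\beta_{iu}\le Cm/\min(\chi_i,n)$. For remote $i\ne u$, let $s$ be the least non-negative integer with $\chi_i\le e^s/100$. Then $D(u,i)>s$. This is clear if $s=0$, and otherwise follows from $\chi_i>e^{s-1}/100$ and $V_i<n^{-0.02}$. The vertices with $s\le0.995\la$ therefore contribute at most
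\[
\sum_{s\le0.995\la}Q_s\min(1,Cme^{-s})\le C\la .
\]
The others contribute at most $n^{0.99}\cdot Cmn^{-0.995}=o(1)$, and $u$ itself contributes at most $1$. \qed

\subsection{Balls in the tree, and short cuts}\label{s-balls}

Return to the construction of section \ref{s-couple}, and work on $\Omega\cap\{\ell\le\sqrt\la\}$. Let $\II$ be the set of red vertices with $\tau_i\le0.6\la$. For red $i$, put
\[
X_i=W_1+b_2+Y_i .
\]
By (\ref{Y}) and condition (i) of $\Omega$, we have $X_ie^{-\tau_i}\le C\la^4$.

Join the roots of the two Yule trees by an edge of length $\ell$. For a red $i$ among the first $n$ individuals and $0\le t\le\la$, we claim that
\begin{equation}\label{ball}
\#\{\mbox{individuals within distance $t$ of }i\}=X_ie^{t-\tau_i}+O(\la^4e^{t/2}).
\end{equation}
Indeed, suppose an individual's last common ancestor with $i$ is $i_j$. It lies in the ball exactly when it is born by time $t_j=t-\tau_i+2\tau_{i_j}$. The number of such individuals is
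\[
N^{(i_j)}(t_j-\tau_{i_j})-N^{(i_{j+1})}(t_j-\tau_{i_{j+1}})=e^{t_j}W_1(q_{i_j}-q_{i_{j+1}})+O(\la^2e^{t/2}),
\]
where the subtracted terms are absent if $i_j=i$. The blue tree contributes $b_2e^{t-\tau_i}+O(\la^2e^{t/2})$. Summing and using (\ref{parts}) proves (\ref{ball}). The symmetric statement holds for blue vertices.

Let $d_T$ denote distance along the tree edges of $\GG_n$. By (\ref{Ttau}), (\ref{ball}) and condition (i), for $i\in\II$,
\begin{equation}\label{two}
\begin{split}
\#\{j:d_T(i,j)\le r\}&=e^r\bigl(X_ie^{-\tau_i}+O(\eta)\bigr),\\
\#\{\mbox{blue }j:T_j\le r\}&=e^r\bigl(W_2+O(\eta)\bigr).
\end{split}
\end{equation}

A \emph{short cut} is a self-avoiding path that uses a non-tree edge. Call $i\in\II$ \emph{clean} if
\begin{itemize}
\item no short cut of length at most $r$ starts at $i$; and
\item no short cut of length at most $T_i+\ell+r$ joins $i$ to a blue $j$ with $T_j\le r$.
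\end{itemize}

\begin{Lemma}\label{Lclean}
On $\Omega\cap\{\ell\le\sqrt\la\}$, each $i\in\II$ satisfies $\Pr(i\mbox{ is not clean}\mid\TT)\le n^{-0.1}$.
\end{Lemma}

\proof
Let $\VV=\{x:T_x\le0.75\la\}$, so that $|\VV|\le n^{0.76}$. Paths of both kinds stay in $\VV$. For the second kind, this is because each vertex $x$ on the path satisfies $2T_x\le T_i+T_j+(T_i+\ell+r)$. By (\ref{Ttau}) and (\ref{ball}),
\[
\sum_{y\in\VV}e^{-d_T(x,y)}\le\sigma:=C\la^5\qquad\mbox{for all }x\in\VV .
\]

A short cut from $i$ to $j$ is determined by its sequence of non-tree edges $x_1y_1,\dots,x_ky_k$. Given $\TT$, their lengths are independent, and each satisfies $\Ex(e^{-L_{xy}}\mid\TT)\le1/n$. Consider the conditional mean of $\sum e^{-{\rm length}}$ over short cuts in $\VV$ from $i$ to $j$. Summing over each of $x_1,\dots,x_k,y_k$ costs a factor $\sigma$. Summing over each of $y_1,\dots,y_{k-1}$ costs a factor $|\VV|$. So the mean is at most
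\[
\sum_{k\ge1}\sigma^{k+1}|\VV|^{k-1}n^{-k}\le2\sigma^2/n .
\]
Thus a short cut in $\VV$ from $i$ to $j$ of length at most $t$ exists with probability at most $2\sigma^2e^t/n$. Summing over $j$ gives at most $n^{-0.14+o(1)}$ for the first kind and $n^{-0.2+o(1)}$ for the second. \qed

\subsection{Proof of Proposition \ref{Pcomp}}\label{s-end}

Let $\Omega'$ be the event that the conclusions of Lemmas \ref{Lone} and \ref{Lremote} hold. By Markov's inequality, w.o.p.\ $\Pr(\Omega'\mid\TT)\ge1-1/n$. We add this $\TT$-measurable condition to the definition of $\Omega$. This affects no earlier argument, since $\Omega$ still lies in $\TT$ and holds w.o.p. We now work on $\Omega\cap\Omega'\cap\{\ell\le\sqrt\la\}$.

A shortest path through $e$ joins a red vertex $i$ to a blue vertex $j$, and has length $T_i+\ell+T_j$. Charge it to the endpoint with smaller $T$. The only tie is the pair $\{u,v\}$, which contributes at most $1/n$. The charge to a red vertex $i$ is
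\[
g_i=\tfrac1n\,\#\{j:e\in\pi(i,j),\ T_j>T_i\}.
\]
We estimate the red charges; the blue ones are symmetric.

If $e\notin\pi(i,v)$, then $g_i=0$. Otherwise $g_i=\beta_{iv}-N_{iv}(2T_i+\ell)/n$, and Lemma \ref{Lone} gives
\begin{equation}\label{gi}
g_i=\beta_{iv}\Bigl(\frac1{1+V_ie^{2T_i}/\nu}+O(\delta)\Bigr)+O(m/n).
\end{equation}
We will find $\beta_{iv}$ from Lemma \ref{Lone}(b) at time $t_i^*=T_i+\ell+r$.

For $i\in\II$ we have $Y_i\le n$. So by condition (ii) of $\Omega$, every non-increasing $\psi\ge0$ satisfies
\begin{equation}\label{psi}
\sum_{i\in\II}\psi(Y_i)\le C\la\Bigl(\psi(0)+\int_0^n\psi(y)\,dy\Bigr).
\end{equation}
By condition (i), we also have $|\II|\le n^{0.61}$ and $\sum_{i\in\II}e^{-\tau_i}\le C\la^3$.

\paragraph{Upper bound.}
By Lemma \ref{Lremote}, paths with a remote endpoint contribute at most $C\la$ to $F_n(e)$. By Lemma \ref{Lone}(c), every other path is charged to a vertex with $T\le0.55\la$. So it is enough to consider non-remote $i\in\II$ with $e\in\pi(i,v)$.

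For such $i$ we have $n^{-0.02}\le V_i\le m$. Lemma \ref{Lone}(a) then gives $N_i(t)=(1+O(\delta))V_ie^t$ at both $t=r$ and $t=t_i^*$. Now $N_i(r)$ is at least the first count in (\ref{two}), and $N_{iv}(t_i^*)$ is at most the second. Hence
\[
V_ie^{T_i}\ge(1-C\delta)X_i,\qquad\beta_{iv}\le(1+C\delta)\frac{b_2}{X_i}+Cn^{-0.02}e^{-\tau_i}.
\]
Substituting in (\ref{gi}),
\[
g_i\le b_2f_\nu(X_i,\tau_i)+C\delta\,\frac{b_2}{b_2+Y_i}+Cn^{-0.02}e^{-\tau_i}+\frac{Cm}n .
\]
By (\ref{psi}) and $b_2\le\la^2$, the error terms sum to $O(\delta\la^4)+o(1)=o(1)$. Next,
\[
b_2f_\nu(X_i,\tau_i)-b_2f_\nu(1+X_i,\tau_i)\le\frac{b_2}{(b_2+Y_i)(1+b_2+Y_i)} .
\]
As a function of $Y_i$, the right side is at most $1$, and its integral is $b_2\log(1+1/b_2)\le1$. By (\ref{psi}), it sums to at most $C\la$. Since $1+X_i=a_1+Y_i$, these red charges total at most $b_2\Phi_1(a_1,\nu)+C\la$. This proves (a).

\paragraph{Lower bound.}
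For $i\in\II$, put $x_i=a_1+\max(Y_i,n^{-0.01}e^{\tau_i})$. Suppose $i$ is clean. Then $e\in\pi(i,v)$, and $N_i(r)$ and $N_{iv}(t_i^*)$ equal the two counts in (\ref{two}). We have
\[
V_ie^{T_i}\le(1+C\delta)x_i .
\]
For remote $i$ this follows from the definition of $x_i$. For other $i$ it follows from Lemma \ref{Lone}(a) at time $r$. Consequently $N_i(t_i^*)\le(1+C\delta)x_ie^{\ell+r}$, and Lemma \ref{Lone}(b) gives
\[
\beta_{iv}\ge\frac{b_2-C\delta\la^2e^{-\ell}}{x_i}.
\]
Using (\ref{gi}) and $g_i\ge0$, we obtain
\[
g_i\ge b_2f_\nu(x_i,\tau_i)-\frac{C\delta\la^2e^{-\ell}}{x_i}-\frac{Cm}n .
\]
By (\ref{psi}), $\sum_{i\in\II}1/x_i\le C\la^2$. So the error terms sum to at most $e^{-\ell}/4$.

The sum of $b_2f_\nu(x_i,\tau_i)$ over all of $\II$ is $b_2\Phi_1^-(a_1,\nu)\le C\la^4e^{-\ell}$. By Lemma \ref{Lclean} and Markov's inequality, the vertices that are not clean account for more than $e^{-\ell}/4$ of this sum with conditional probability at most $C\la^4n^{-0.1}$. Adding the blue charges and the conditional probability that $\Omega'$ fails proves (b). \qed

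\section{Further discussion}

\subsection{Other length distributions}

Suppose the lengths are i.i.d., with density $c(1+O(x^\alpha))$ as $x\downarrow0$, where $c>0$ and $\frac12<\alpha\le1$. The uniform distribution is an example. Then Corollary \ref{Cmax} and Theorem \ref{T1}(b) still hold, and so does Theorem \ref{T1}(a) with convergence in probability.

To see this, multiply all lengths by $cn$, which does not change the flows. In both this model and $\GG_n$, replace every length above $\la^2$ by $\infty$. For one edge, the $\chi^2$ divergence between the two resulting laws is $O((\la^2/n)^{1+2\alpha})=o(n^{-2})$. So the total variation distance between the two censored networks tends to $0$. With probability tending to $1$, the diameter of $\GG_n$ is less than $\la^2$ \cite{J}. The censored lengths determine this event, and on it they determine all the flows.

\subsection{Vertices and other networks}

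By (\ref{negl}) and Proposition \ref{Plarge}, with probability tending to $1$ the busiest edge has length $o(1)$, and its two sides each have growth constant $(\frac12+o(1))\log n$. At a vertex, the same total growth constant can be divided among many branches. This suggests that the largest flow through a vertex is asymptotic to $\log^3n$. We have not proved this.

Aldous and Bhamidi \cite[section 4.4]{AB} also predict analogues of (\ref{AB}) for sparse random graphs with general edge-lengths. Our proof relies on the memoryless property and on Kendall's theorem, and does not address those models.

\begin{thebibliography}{99}

\bibitem{ABL} L. Addario-Berry, N. Broutin and G. Lugosi. The longest minimum-weight path in a complete graph. {\em Combin. Probab. Comput.} 19 (2010), 1--19.

\bibitem{AB} D. J. Aldous and S. Bhamidi. Edge flows in the complete random-lengths network. {\em Random Structures Algorithms} 37 (2010), 271--311. arXiv:0708.0555.

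\bibitem{BHJ} A. D. Barbour, L. Holst and S. Janson. {\em Poisson Approximation}. Oxford University Press, 1992.

\bibitem{BH} S. Bhamidi and R. van der Hofstad. Diameter of the stochastic mean-field model of distance. arXiv:1306.0208.

\bibitem{J} S. Janson. One, two and three times $\log n/n$ for paths in a complete graph with random weights. {\em Combin. Probab. Comput.} 8 (1999), 347--361.

\bibitem{K} D. G. Kendall. Branching processes since 1873. {\em J. London Math. Soc.} 41 (1966), 385--406.

\bibitem{LP} G. Last and M. Penrose. {\em Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. {\em Ann. Probab.} 23 (1995), 1125--1138.

\bibitem{PSSZ} Y. Peres, D. Sotnikov, B. Sudakov and U. Zwick. All-pairs shortest paths in $O(n^2)$ time with high probability. arXiv:1105.3770.

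\bibitem{WHM} H. Wang, J. M. Hernandez and P. Van Mieghem. Betweenness centrality in a weighted network. {\em Phys. Rev. E} 77 (2008), 046105.

\end{thebibliography}
\end{document}
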